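\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\bx}{\mathbf x}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}

\title[Relative $K$-stability of toric Fano threefolds]{An elementary proof of the relative $K$-stability of toric Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Yotsutani and Zhou on the relative strong $K$-stability of toric Fano threefolds. Convexity along rays shows that a toric Fano $n$-fold is stable whenever the potential of its extremal vector field is less than $\frac{n+2}{n+1}$. The earlier criterion required the bound $1$. The new bound covers all eight threefolds of the theorem, and it is checked by hand. No extremal metric, table of extremal vector fields or computer calculation is needed. A refinement of the argument shows that the five threefolds left undecided by Yotsutani and Zhou are stable as well.
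\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Yau--Tian--Donaldson correspondence relates the existence of extremal K\"ahler metrics to algebro-geometric stability. On a toric manifold, the work of Donaldson \cite{D02} and Zhou--Zhu \cite{ZZ08} turns the relative $K$-stability of Sz\'ekelyhidi \cite{Sz07} into an inequality for convex functions on the moment polytope. This paper is about verifying that inequality in the Fano case.

Let $X$ be a toric Fano $n$-fold, polarized by $-K_X$. Its moment polytope is
\[
\D=\{\bx\in\R^n:\langle l_i,\bx\rangle\leqslant 1,\ i=1,\dots,d\},
\]
with $l_i\in\Z^n$ primitive. Let $dv$ be Lebesgue measure, and let $d\sigma$ be $|l_i|^{-1}$ times Lebesgue measure on the $i$-th facet. Put
\begin{equation}\label{eq:L}
\mathcal L_\D(u)=\int_{\p\D}u\,d\sigma-\int_\D(n+\theta)u\,dv .
\end{equation}
Here $\theta$, the potential of the extremal vector field, is the unique affine function for which $\mathcal L_\D$ vanishes on all affine functions. It is zero exactly when the Futaki invariant vanishes. We write
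\[
c=\theta(0),\qquad M=\max_\D\theta .
\]
Let $\D^*$ be $\D$ with its faces of codimension at least two removed. Let $\mathcal C(\D)$ be the set of convex functions on $\D^*$ that are integrable on $\p\D$. We call $u\in\mathcal C(\D)$ \emph{normalized} if $u\geqslant u(0)=0$.

\begin{definition}[{\cite[Definition 1.2]{YZ19}}]
$X$ is \emph{relatively strongly $K$-stable in the toric sense} if $\mathcal L_\D(u)>0$ for every $u\in\mathcal C(\D)$ that is not affine. Below we shorten this to \emph{stable}.
\end{definition}

There are eighteen toric Fano threefolds \cite{B81,WW82}. We name them as in \cite{YZ19}, whose Table 3 lists their polytopes. The Futaki invariant vanishes for $\C P^3$, $\mathcal B_4$, $\mathcal C_3$, $\mathcal C_5$ and $\mathcal F_1$. The main theorem of Yotsutani and Zhou concerns the others.

\begin{theorem}[{\cite[Theorem 1.5]{YZ19}, as corrected in \cite{YZ23}}]\label{thm:main}
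The toric Fano threefolds $\mathcal B_1$, $\mathcal B_2$, $\mathcal B_3$, $\mathcal C_1$, $\mathcal C_4$, $\mathcal E_3$, $\mathcal E_4$ and $\mathcal F_2$ are relatively strongly $K$-stable in the toric sense in the anti-canonical class.
\end{theorem}

The existing proof has two separate parts. Seven of the threefolds satisfy the sufficient condition $M\leqslant1$ of Zhou and Zhu \cite{ZZ08}. This is checked in \cite{YZ19} from Nakagawa's tables of extremal vector fields \cite{Naka98} with the help of software, and again by computer in \cite{NSY}. The condition fails for $\mathcal B_1$. That case is deduced in \cite{NSY,YZ23} from the existence of an extremal metric \cite{H94,G95,ACGT} and the theorem that such a metric forces stability. The later criteria of Nitta--Saito \cite{NS} and Delcroix--Jubert \cite{DJ}, applied to $\D$ with the origin as base point, also have the threshold $1$.

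We replace both parts by one estimate, stated in (1) below. It contains the stability half of the criterion \cite[Theorem 1.4]{YZ19}. Part (2) is the instability half, which we include unchanged for completeness.

\begin{theorem}\label{thm:criterion}
Let $X$ be a toric Fano $n$-fold.
\begin{enumerate}
\item Every normalized $u\in\mathcal C(\D)$ satisfies
\begin{equation}\label{eq:key}
\mathcal L_\D(u)\geqslant\Big(\frac1{n+1}-\frac M{n+2}\Big)\int_{\p\D}u\,d\sigma .
\end{equation}
In particular, $X$ is stable if $M<\frac{n+2}{n+1}$.
\item Let $\D^-=\{\bx\in\D:\theta>1\}$. If $(1-c)\Vol(\D^-)<\int_{\D^-}(1-\theta)^2dv$, then $\mathcal L_\D(\max\{\theta-1,0\})<0$.
\end{enumerate}
\end{theorem}

To prove \eqref{eq:key} we integrate the inequality $u(tp)\leqslant tu(p)$ along rays. This is the standard way to bound $\int_\D u$ by $\int_{\p\D}u$; see Donaldson \cite[Lemma 5.1.3]{D02} and \cite{NS}. The decomposition of $\D$ into cones also underlies \cite{ZZ08}. What we add is that $\theta$ obeys a similar bound, $\theta(tp)\leqslant tM$. This gives enough room for $\mathcal B_1$. As $u$ is never differentiated, the argument applies directly to all of $\mathcal C(\D)$. Theorem \ref{thm:main} then comes down to one-variable integrals in seven cases and a $2\times2$ linear system in the eighth.

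The threefolds $\mathcal C_2$, $\mathcal D_1$, $\mathcal D_2$, $\mathcal E_1$, $\mathcal E_2$ are marked as inconclusive in \cite{YZ23}, and to our knowledge they have remained so; see \cite{NS,HSY}. The same method decides them.

\begin{theorem}\label{thm:all}
Every toric Fano threefold is relatively strongly $K$-stable in the toric sense in the anti-canonical class.
\end{theorem}

So the ``only if'' assertion of \cite[Theorem 1.5]{YZ19}, which was withdrawn in \cite{YZ23}, fails for all six threefolds that it excluded. The analogue of Theorem \ref{thm:all} in dimension ten is false, by Hwang, Sato and Yotsutani \cite{HSY}.

A stable polarized toric manifold has an extremal metric in the class of the polarization. This is \cite[Theorems 1.0.1 and 1.0.2]{NS}, which rests on work of Chen--Cheng, He and others; see also \cite{LLS}. We use it only for the following consequence.

\begin{corollary}
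Every toric Fano threefold has an extremal K\"ahler metric in its first Chern class.
\end{corollary}

Section \ref{sec:prelim} sets up polar coordinates and proves Theorem \ref{thm:criterion}. Section \ref{sec:main} proves Theorem \ref{thm:main}. These two sections take nothing from the literature except the list of polytopes. Section \ref{sec:rest}, which is not needed for Theorem \ref{thm:main}, proves Theorem \ref{thm:all}. We do not discuss the results of \cite{YZ19} on Chow stability.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polar coordinates and the potential}
The $i$-th facet lies in a hyperplane at distance $|l_i|^{-1}$ from the origin. Hence
\begin{equation}\label{eq:polar}
\int_\D f\,dv=\int_{\p\D}\int_0^1f(tp)\,t^{n-1}dt\,d\sigma(p).
\end{equation}
In particular, the $\sigma$-measure of a subset of $\p\D$ is $n$ times the volume of the cone over it. A change of coordinates in $\mathrm{GL}(n,\R)$ therefore multiplies $dv$ and $d\sigma$ by the same constant, and it affects neither $\theta$ nor stability.

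The next lemma rewrites the usual equations for $\theta$; compare \cite{Yao,NSY}. Linear functions are understood to vanish at the origin.

\begin{lemma}\label{lem:xi}
We have $c\leqslant0\leqslant M$. Let $\xi$ be the unique linear function such that
\begin{equation}\label{eq:xi}
\int_\D\xi h\,dv=\int_\D h\,dv\qquad\text{for all linear }h,
\end{equation}
and let $\bar\xi$ be its mean on $\D$. Then
\begin{equation}\label{eq:thetaxi}
1-\theta=(1-c)(1-\xi),\qquad 1-c=(1-\bar\xi)^{-1}.
\end{equation}
In particular, $\max_\D\xi\leqslant1$ implies $M\leqslant1$.
\end{lemma}

\begin{proof}
By \eqref{eq:polar}, the equations $\mathcal L_\D(1)=0$ and $\mathcal L_\D(h)=0$, for $h$ linear, read
\[
\int_\D\theta\,dv=0,\qquad\int_\D(1-\theta)h\,dv=0 .
\]
The first gives $M\geqslant0$. Taking $h=\theta-c$ gives $c\,\Vol(\D)=-\int_\D\theta^2dv\leqslant0$. The second equation now says that $(\theta-c)/(1-c)$ satisfies \eqref{eq:xi}. This is the first identity in \eqref{eq:thetaxi}, and its mean over $\D$ is the second.
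\end{proof}

\subsection{The stability criterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(1) For $p\in\p\D\cap\D^*$ and $0\leqslant t\leqslant1$ we have
\[
0\leqslant u(tp)\leqslant tu(p),\qquad\theta(tp)=(1-t)c+t\theta(p)\leqslant tM .
\]
So $u$ is integrable on $\D$, and \eqref{eq:polar} gives
\[
\int_\D(n+\theta)u\,dv\leqslant\int_0^1(n+tM)t^ndt\int_{\p\D}u\,d\sigma
=\Big(\frac n{n+1}+\frac M{n+2}\Big)\int_{\p\D}u\,d\sigma .
\]
This is \eqref{eq:key}.

Suppose that $M<\frac{n+2}{n+1}$. Subtracting a supporting affine function at $0$ normalizes any $u\in\mathcal C(\D)$ without changing $\mathcal L_\D(u)$. Then $\mathcal L_\D(u)>0$ unless $u=0$ almost everywhere on $\p\D$. In that case $u=0$ almost everywhere on $\D$ too. A convex function is continuous on relatively open sets, so $u=0$ on $\D^*$.

(2) This is the computation of \cite{YZ19}. For $u=\max\{\theta-1,0\}$, the divergence theorem applied to $u\bx$ gives $\int_{\p\D}u\,d\sigma=\int_{\D^-}(nu+\theta-c)\,dv$. Hence
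\[
\mathcal L_\D(u)=\int_{\D^-}\big(1-c-(1-\theta)^2\big)dv<0.\qedhere
\]
\end{proof}

\section{Relative $K$-stability of the eight threefolds}\label{sec:main}

We write $(x_1,x_2,x_3)$ for the coordinates of \cite[Table 3]{YZ19}, and pass to linear coordinates $(x,y,z)$ in which the symmetries of $\D$ are visible. Put
\[
S=\{(y,z):y,z\geqslant-1,\ y+z\leqslant1\},\qquad R(f,g)=[-f,f]\times[-g,g].
\]
Both have barycenter $0$. Table \ref{tab:slices} describes seven of the eight polytopes by their slices over an interval $I$ of the $x$-axis.

\begin{table}[H]
\caption{Seven moment polytopes}\label{tab:slices}
\centering
\begin{tabular}{cccc}
\toprule
$X$&$(x,y,z)$&$I$&slice over $x\in I$\\\midrule
$\mathcal B_1$&$(-x_3,\ 3x_1+2x_3,\ 3x_2+2x_3)$&$[-1,1]$&$(3+2x)S$\\
$\mathcal B_2$&$(-x_3,\ 3x_1+x_3,\ 3x_2+x_3)$&$[-1,1]$&$(3+x)S$\\
$\mathcal B_3$&$(-x_1-x_2,\ x_1-x_2,\ x_1+x_2+2x_3)$&$[-1,2]$&$R(2-x,2+x)$\\
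$\mathcal C_1$&$(-x_3,\ 2x_1+x_3,\ 2x_2+x_3)$&$[-1,1]$&$R(2+x,2+x)$\\
$\mathcal C_4$&$(-x_2,\ 2x_1+x_2,\ x_3)$&$[-1,1]$&$R(2+x,1)$\\
$\mathcal E_3$&$(-x_1-x_2,\ x_1-x_2,\ x_3)$&$[-1,2]$&$R(2-|x|,1)$\\
$\mathcal F_2$&$(x_2,\ 2x_1-x_2,\ 2x_3-x_2)$&$[-1,1]$&$R(2-|x|,2+x)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:criterion} it suffices to show that $M<\frac54$.

(a) Let $X$ be in Table \ref{tab:slices}. Let $\rho(x)$ be the area of the slice, up to a constant factor, and put $m_k=\int_Ix^k\rho\,dx$. Every slice has barycenter $0$, so $y$, $z$, $xy$ and $xz$ have integral zero on $\D$. Hence $\xi=(m_1/m_2)x$ solves \eqref{eq:xi}, and we find
\[
\begin{array}{ccccc}
\toprule
X&\rho&m_1&m_2&\max_\D\xi\\\midrule
\mathcal B_1&(3+2x)^2&8&38/5&20/19\\
\mathcal B_2&(3+x)^2&4&32/5&5/8\\
\mathcal B_3&4-x^2&9/4&27/5&5/6\\
\mathcal C_1&(2+x)^2&8/3&46/15&20/23\\
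\mathcal C_4&2+x&2/3&4/3&1/2\\
\mathcal E_3&2-|x|&2/3&7/4&16/21\\
\mathcal F_2&(2-|x|)(2+x)&5/6&5/3&1/2\\
\bottomrule
\end{array}
\]
In the last six rows $M\leqslant1$ by Lemma \ref{lem:xi}. For $\mathcal B_1$ we have $m_0=\frac{62}3$, so $\bar\xi=m_1^2/(m_0m_2)=\frac{240}{589}<\frac12$. By \eqref{eq:thetaxi}, $1-c<2$ and $M<1+\frac2{19}<\frac54$.

(b) Let $X=\mathcal E_4$. In the coordinates $(x,y,z)=(x_1,x_2,2x_3-x_2)$,
\[
\D=\{(x,y)\in\Pi,\ |z|\leqslant2+y\},\qquad\Pi=\{|x|,|y|\leqslant1,\ x+y\leqslant1\}.
\]
The pentagon $\Pi$ is symmetric in $x$ and $y$. It is the square $[-1,1]^2$ minus the triangle $T$ with vertices $(1,0)$, $(0,1)$, $(1,1)$, and
\begin{equation}\label{eq:moments}
\begin{array}{c|cccccc}
f&1&x&x^2&xy&x^3&x^2y\\\hline
120\int_Tf&60&40&30&25&24&18\\[2pt]
120\int_\Pi f&420&-40&130&-25&-24&-18
\end{array}
\end{equation}
The symmetry $z\mapsto-z$ gives $\xi=ax+by$. For $h=x$ and $h=y$, equation \eqref{eq:xi} becomes
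\[
242a-68b=-105,\qquad-68a+236b=50 .
\]
By the triangle inequality, $(242-68)|a|+(236-68)|b|\leqslant155$. So $\xi\leqslant|a|+|b|<1$ on $\D$, and $M\leqslant1$.
\end{proof}

\section{Reduction to polygons: the five remaining threefolds}\label{sec:rest}

For $\mathcal D_1$ and $\mathcal E_1$ the number $M$ exceeds $\frac54$. We gain the missing room by averaging $u$ in one direction before integrating along rays. The weighted functional on a polygon that results is of the kind attached to toric fibrations; see \cite{DJ}.

\subsection{A refined criterion}

\begin{proposition}\label{prop:fibre}
Suppose that, in some linear coordinates,
\begin{equation}\label{eq:fibred}
\D=\{(q,z):q\in P,\ |z|\leqslant w(q)\},
\end{equation}
where $P$ is a polygon and $w$ is affine and nonnegative on $P$, with $w(0)=2$. If $c>-2$ and
\begin{equation}\label{eq:refined}
\xi<\frac54+\frac5{12(1+2w)}\qquad\text{on }P,
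\end{equation}
then $X$ is stable.
\end{proposition}

\begin{proof}
By symmetry, $\theta$ and $\xi$ depend only on $q$. For $u\in\mathcal C(\D)$ put
\[
u^\pm(q)=u(q,\pm w(q)),\qquad U(q)=\frac12\int_{-1}^1u(q,sw(q))\,ds .
\]
Since $w$ is affine, $U$ is convex on the union of the interior of $P$ and the open edges on which $w>0$. It is finite in the interior, and almost everywhere on those edges. On an edge where $w$ vanishes we read any product with $w$ as $0$. After subtracting an affine function of $q$ from $u$, we may assume $U\geqslant U(0)=0$. Convexity in $z$ gives the Hermite--Hadamard inequality $u^++u^-\geqslant2U$. In particular $U$ is integrable on $P$.

Let $d\sigma_P$ be the measure on $\p P$ for which \eqref{eq:polar} holds on $P$. Then $d\sigma=2\,dq$ on the facets $z=\pm w$, and $d\sigma=d\sigma_P\,dz$ on the other facets. With $A=(3+\theta)w-2$ we obtain
\begin{equation}\label{eq:split}
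\frac12\mathcal L_\D(u)=\int_P(u^++u^--2U)\,dq+\int_{\p P}B\,d\sigma_P,
\end{equation}
where
\[
B(p)=w(p)U(p)-\int_0^1A(tp)U(tp)\,t\,dt .
\]

Fix $p\in\p P$, not a vertex, with $w(p)U(p)$ finite. The function $\psi(t)=U(tp)/t$ is nonnegative and nondecreasing. The set $\{t\in[0,1]:A(tp)>0\}$ is an interval, because it is the preimage of the convex set $\{(r,s):s>0,\ rs>2\}$ under an affine map. It contains $0$ since $c>-2$. Let $\tau>0$ be its right endpoint. If $w(p)=0$ then $\tau<1$, so $\psi(\tau)$ is finite in every case. Now
\begin{equation}\label{eq:three}
B(p)=G\psi(\tau)+w(p)\big(\psi(1)-\psi(\tau)\big)+\int_0^1A(tp)\big(\psi(\tau)-\psi(t)\big)t^2dt,
\end{equation}
where $G=w(p)-\int_0^1A(tp)t^2dt$. Substituting $A=4w-2-(1-c)(1-\xi)w$ and $w(tp)=2(1-t)+tw(p)$ gives
\[
G=(1-c)\Big(\frac{2+3w(p)}{12}-\frac{1+2w(p)}{10}\,\xi(p)\Big),
\]
which is positive by \eqref{eq:refined}. All three terms of \eqref{eq:three} are therefore nonnegative, and $\mathcal L_\D(u)\geqslant0$.

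Suppose that $\mathcal L_\D(u)=0$. For almost every $p$, the first term of \eqref{eq:three} gives $\psi(\tau)=0$. The third then gives $\psi=0$ almost everywhere, as $A(tp)$ is a nonzero polynomial in $t$. Together with \eqref{eq:split}, this shows $u^++u^-=2U=0$ almost everywhere. So on almost every vertical segment $u$ is affine with mean zero. By continuity $u(q,z)=-u(q,-z)$ in the interior of $\D$. Thus $u$ is concave as well as convex there, and equals an affine function $f$. On the open facets $u\geqslant f$ by convexity, and $\int_{\p\D}(u-f)\,d\sigma=\mathcal L_\D(u-f)=0$. Hence $u=f$ on $\D^*$.
\end{proof}

\subsection{The five polytopes}
Each remaining polytope has the form \eqref{eq:fibred}. The polygon $P$ is cut out by $|y|\leqslant1$, $x+y\leqslant1$ and the inequalities in Table \ref{tab:five}.

\begin{table}[H]
\caption{The five remaining moment polytopes}\label{tab:five}
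\centering
\begin{tabular}{cccc}
\toprule
$X$&$(x,y,z)$&further inequalities&$w$\\\midrule
$\mathcal C_2$&$(-x_1-x_3,\ x_3,\ x_1+2x_2+x_3)$&$-1\leqslant x$&$2+x$\\
$\mathcal D_1$&$(-x_1,\ x_2,\ x_1+x_2+2x_3)$&$y-2\leqslant x\leqslant1$&$2+x-y$\\
$\mathcal D_2$&$(-x_1,\ x_2,\ x_1+2x_3)$&$-2\leqslant x\leqslant1$&$2+x$\\
$\mathcal E_1$&$(x_1,\ x_2,\ x_1+x_2+2x_3)$&$-1\leqslant x\leqslant1$&$2-x-y$\\
$\mathcal E_2$&$(x_1,\ x_2,\ x_1+2x_3)$&$-1\leqslant x\leqslant1$&$2-x$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:all}]
If $\theta=0$, Theorem \ref{thm:criterion} applies. By Theorem \ref{thm:main}, only the threefolds of Table \ref{tab:five} are left. Write $[f]=120\int_Pfw\,dx\,dy$ and $\xi=ax+by$. Then \eqref{eq:xi} reads
\[
a[x^2]+b[xy]=[x],\qquad a[xy]+b[y^2]=[y].
\]

For $\mathcal E_1$ and $\mathcal E_2$ the coefficients come from \eqref{eq:moments}. For $\mathcal D_1$ and $\mathcal D_2$, the polygon is $\{|y|\leqslant1,\ x\leqslant1,\ w\geqslant0\}$ with $T$ removed. Before the removal, the integrals of $w$, $xw$, $x^2w$ in $x$ are
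\[
\tfrac12s^2,\qquad\tfrac12s^2-\tfrac16s^3,\qquad\tfrac12s^2-\tfrac13s^3+\tfrac1{12}s^4,\qquad\text{where }s=w(1,y).
\]
For $\mathcal C_2$ the corresponding integrals across $P$ are
\[
\tfrac12r^2+2r+\tfrac32,\qquad\tfrac13r^3+r^2-\tfrac23,\qquad\tfrac14r^4+\tfrac23r^3+\tfrac5{12},\qquad\text{where }r=1-y.
\]
Integrating in $y$ and solving for $(a,b)$, we get
\[
\begin{array}{crrrrrrc}
\toprule
X&[1]&[x]&[y]&[x^2]&[xy]&[y^2]&(a,b)\\\midrule
\mathcal C_2&1000&320&-240&612&-256&344&(1520,-2030)/4531\\
\mathcal D_1&1000&-165&-315&638&78&330&-(2490,15675)/17038\\
\mathcal D_2&920&-110&-105&456&-68&282&-(2385,3460)/7748\\
\mathcal E_1&920&-185&-185&302&-14&302&-(185,185)/288\\
\mathcal E_2&880&-210&-55&284&-32&278&-(15035,5585)/19482\\
\bottomrule
\end{array}
\]
Through \eqref{eq:thetaxi}, these values agree with the potentials in \cite[Table 2]{YZ19}.

In each row $|a|,|b|<1$, so $\bar\xi\leqslant(|[x]|+|[y]|)/[1]<\frac23$. Hence $c>-2$ by \eqref{eq:thetaxi}. It remains to check \eqref{eq:refined}.
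\begin{itemize}
\item For $\mathcal C_2$ and $\mathcal D_2$ we have $|x|\leqslant2$, so $\xi\leqslant2|a|+|b|<\frac54$.
\item For $\mathcal E_2$ we have $\xi\leqslant|a|+|b|<\frac54$.
\item For $\mathcal E_1$ we have $w\leqslant4$, so the right side of \eqref{eq:refined} is at least $\frac{35}{27}$, while $\xi\leqslant\frac{185}{144}<\frac{35}{27}$.
\item For $\mathcal D_1$, where $w\geqslant1$ we have $|x|\leqslant2$ and $\xi\leqslant\frac{20655}{17038}<\frac54$. Where $w\leqslant1$, the right side of \eqref{eq:refined} is at least $\frac{25}{18}$, while $|x|\leqslant3$ gives $\xi\leqslant\frac{23145}{17038}<\frac{25}{18}$.
\end{itemize}
Proposition \ref{prop:fibre} therefore applies in all five cases.
\end{proof}

\end{document}
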